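\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\stabcorr}{\operatorname{stab.corr}}
\newcommand{\stabirr}{\operatorname{stab.irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Stable correspondences in the Fano range]{Stable correspondences between hypersurfaces in the Fano range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
Passeri proved that two very general hypersurfaces of dimensions $m,n$ and degrees $d\ge 2m+2$, $e\ge 2n+2$ have stable correspondence degree $(d-1)(e-1)$. We show that this value is asymptotically correct as soon as the degrees are large compared with $\log(m+n)$. In arbitrary dimensions it is correct up to a factor $4+o(1)$, provided neither degree is exponentially larger than the other.

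\section*{Introduction}

Lazarsfeld and Martin \cite{LM} proposed to measure the birational distance between two varieties by the degrees of the correspondences joining them. Passeri \cite{Pa} adapted this to varieties $X,Y$ of different dimensions. The \textit{stable correspondence degree} is
\[
\stabcorr(X,Y)=\min_{r,s,Z}\ \deg(Z\to X\times\PP^r)\cdot\deg(Z\to Y\times\PP^s),
\]
where $Z\subset (X\times\PP^r)\times(Y\times\PP^s)$ is irreducible, and is dominant and generically finite over both factors. It is at most $\stabirr(X)\cdot\stabirr(Y)$, where $\stabirr(X)$ is the least degree of a generically finite dominant rational map from some $X\times\PP^r$ to a projective space.

Throughout, $X\subset\PP^{m+1}$ and $Y\subset\PP^{n+1}$ form a very general pair of complex hypersurfaces of degrees $d$ and $e$, with $m,n\ge1$. Theorem A of \cite{Pa}, which builds on \cite{BDELU,LM,Ya}, says that
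\begin{equation}\tag{$*$}\label{star}
\stabcorr(X,Y)=\stabirr(X)\cdot\stabirr(Y)=(d-1)(e-1)
\end{equation}
if $d\ge 2m+2$ and $e\ge 2n+2$. The proof uses canonical forms, so it gives no information on Fano hypersurfaces.

Our first result is that \eqref{star} holds asymptotically in an exponentially larger range of dimensions.

\begin{theoremalpha}\label{A}
For every $\varepsilon>0$ there is a constant $M$ such that, if $\min(d,e)\ge M\log(m+n)$, then
\[
(1-\varepsilon)\,de\ \le\ \stabcorr(X,Y)\ \le\ \stabirr(X)\cdot\stabirr(Y)\ \le\ (d-1)(e-1).
\]
\end{theoremalpha}

\noindent The content is the first inequality; the last comes from projection from a point. At the cost of a constant, the dimensions can be removed from the hypothesis.

\begin{theoremalpha}\label{B}
For every $\varepsilon>0$ there is a constant $M$ such that, if $\min(d,e)\ge M\log(d+e)$, then for all $m$ and $n$
\[
\stabcorr(X,Y)\ \ge\ \Big(\frac14-\varepsilon\Big)\,de .
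\]
\end{theoremalpha}

In \cite{LM,Pa} the two degrees of a correspondence are bounded separately. This cannot be done in all dimensions, since one of the degrees may equal $1$ (Example \ref{uni}). We show instead that when one degree is small, the other has many prime factors. Put $\lambda(m)=2\lceil\log_2(m+2)\rceil+2$ and
\[
\delta(m,d)=\begin{cases} d-\lambda(m)& \text{if } m\le30,\\[2pt]
\max\big\{d-\lambda(m),\ \tfrac{d-3}{2}\big\}&\text{if } m\ge31.\end{cases}
\]

\begin{theoremalpha}\label{C}
Let $d,e,m,n$ be arbitrary, and let $Z$ be a correspondence between $X\times\PP^r$ and $Y\times\PP^s$. Then $\deg(Z\to X\times\PP^r)$ is divisible by every prime $p$ such that
\[
\deg(Z\to Y\times\PP^s)<p\le\delta(m,d).
\]
\end{theoremalpha}

\noindent We do not prove the exact equality \eqref{star} in the Fano range. We also do not know whether the constant $1/4$ in Theorem \ref{B} can be replaced by $1$, or whether the condition relating $d$ and $e$ there can be dropped.

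The earlier estimates for correspondence degrees of hypersurfaces and complete intersections in \cite{LM,Pa,Ba} concern large degrees. In the Fano range, the closest work treats one hypersurface at a time. Chen--Stapleton \cite{CS} and Fiammengo \cite{Fi} bound the degree of a map from $X$ to a ruled variety. For Fano $X$ these bounds have order at most $\sqrt d$, and they require roughly $d\ge 2m/3$. Schreieder proved stable irrationality in a logarithmic range \cite{S1}. His results on torsion orders \cite{S2} contain the logarithmic part of Theorem \ref{C} for unirational parametrizations. Stable irrationality for $d\ge4$ in all dimensions is due to Hotchkiss \cite{Ho} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ}.

Our proof reduces $X$ modulo $p$, by a version in higher codimension of the degeneration of Mori \cite{Mo} and Koll\'ar \cite{Ko}, while $Y$ keeps good reduction. Pairing forms in characteristic $p$ with specialized zero-cycles is Totaro's idea \cite{To}, following Voisin \cite{Vo}. We take from \cite{CS} the use of forms that separate fewer than $p$ points, and from \cite{S1} the principle that vanishing over the singular locus can replace a resolution. We obtain this vanishing from the Cartier operator and a condition of Fedder type \cite{Fe}. See Kawakami \cite{Ka} for the use of that operator to extend forms.

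Section \ref{s1} fixes notation, and \S\ref{s2} contains examples. In \S\ref{s3} we construct the forms and their traces. Theorem \ref{C} is proved in \S\ref{s4}, and Theorems \ref{A} and \ref{B} in \S\ref{s5}.

\section{First remarks}\label{s1}

\subsection*{Set-Up}
We take the coefficients of the equations of $X$ and $Y$ to be algebraically independent over $\mathbb Q$. All such pairs are conjugate under $\operatorname{Aut}(\mathbb C)$, so it suffices to prove an algebraic statement for any one of them. We write $X'=X\times\PP^r$ and $Y'=Y\times\PP^s$, and we fix a correspondence $Z$ with projections
\[
X'\xleftarrow{\ a\ }Z\xrightarrow{\ b\ }Y'.
\]

\subsection{Canonical forms}
A nonempty finite subset of a projective space satisfies $\mathrm{CB}(\rho)$ if every form of degree $\rho$ that vanishes at all but one of its points also vanishes at the last. Such a set has at least $\rho+2$ points. We recall the following from \cite[\S1]{Pa}.

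\begin{lemma}\label{CB}
If $d\ge m+2$, the image in $X$ of the geometric generic fiber of $b$ satisfies $\mathrm{CB}(d-m-2)$. In particular $\deg b\ge d-m$. The symmetric statement holds for $a$ and $Y$.
\end{lemma}

\begin{proof}
The trace map $H^{m,0}(X)\to H^{m,0}(Y')=H^{m,0}(Y)$ defined by $Z$ is zero. Indeed, its target vanishes unless $m=n$ and $e\ge n+2$, and in that case there is no nonzero morphism of Hodge structures $H^m_{\rm prim}(X)\to H^m(Y)$, by \cite[(1.7)]{LM}.

The distinct $X$-coordinates $x_i$ of the fiber occur with equal multiplicities, so $\sum x_i^*\omega=0$ for all $\omega\in H^0(K_X)$. Each $x_i$ lies over the generic point of $X$, so a local generator of $K_X$ has nonzero pull-back by $x_i$. Thus no section of $K_X=\OO_X(d-m-2)$ is nonzero at exactly one $x_i$.
\end{proof}

\subsection{Specializing zero-cycles}
Let $O$ be a discrete valuation ring with fraction field $L$ and residue field $l$, and let $\mathcal S$ be separated and of finite type over $O$. Taking closures and then special fibers defines the specialization $\spe$ of cycles from $\mathcal S_L$ to $\mathcal S_l$; see \cite[\S20.3]{Fu}. Properness is not needed.

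For a finite extension $L'/L$ and $P\in\mathcal S(L')$, let $[P]$ denote the push-forward of $[\Spec L']$ to $\mathcal S_L$. In all our applications the integral closure of $O$ in $L'$ is finite over $O$. Let $v$ run over the valuations of $L'$ above $O$, with ramification indices $\iota_v$ and residue fields $k(v)$. Then
\begin{equation}\label{sp}
[L':L]=\sum_v\iota_v\,[k(v):l],\qquad \spe[P]={\sum_v}'\iota_v\,[P_v].
\end{equation}
The second sum is over those $v$ for which $P$ extends to the valuation ring, and $P_v\in\mathcal S(k(v))$ is the reduction of $P$.

\section{Examples of correspondences}\label{s2}

The first two examples show that the inequality $\deg b\ge d-1$, on which the proof of \eqref{star} rests, fails in our range.

\begin{example}
If $3\le d\le2m-1$, then $X$ contains a line $\ell$. The tangent line construction of \cite[Example 2.2]{Pa} gives a correspondence $Z_1$ between $X$ and the rational variety $\PP(T_X|_\ell)$, of degree at most $d-2$ over the latter. Using a projection $Y\dashrightarrow\PP^n$, we obtain from $Z_1\times Y$ a correspondence between $X\times\PP^n$ and $Y\times\PP^m$ with $\deg b\le d-2$.
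\end{example}

\begin{example}\label{uni}
If $m$ is sufficiently large with respect to $d$, then $X$ is unirational \cite{HMP}. The graph of a dominant map $\PP^m\times Y\dashrightarrow X\times\PP^n$ is then a correspondence with $\deg b=1$.
\end{example}

Theorem \ref{C} also gives explicit bounds.

\begin{example}
Let $p'<p$ be primes not exceeding $\delta(m,d)$ and $\delta(n,e)$. Then $\stabcorr(X,Y)\ge pp'$. This is clear if both degrees of $Z$ are at least $p$. Otherwise one degree is less than $p$, so the other is divisible by $p$; if the first is less than $p'$, the other is divisible by $pp'$.

Take $d=e=1000$. Then \eqref{star} gives the value $998001$ for $m,n\le499$. We obtain the lower bound $947\cdot953=902491$ for $m,n\le10^6$, and the lower bound $487\cdot491=239117$ for all $m,n$.
\end{example}

\section{Differential forms in characteristic $p$}\label{s3}

In this section we assume $\lambda(m)\le m$, which is automatic for $m\ge31$. We fix a prime $p\le\delta(m,d)$ and put $k=\overline{\mathbb F}_p$ and $N=m+1$. All differentials are relative to $k$.

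\subsection{The special fiber}
Choose integers $w$ and $j$ as follows.
\begin{itemize}
\item If $p\le d-\lambda(m)$, let $w=1$ and $j=\lceil\log_2(N+1)\rceil$.
\item Otherwise $N\ge32$ and $d\ge2p+3$. Let $w=2$ and $j=\lfloor N/4\rfloor$.
\end{itemize}
Pick $q\in\{2j+1,2j+2\}$ with $q-1\ne n$. Set $c=N-q\ge1$ and $\mu=d-wp$. Then
\begin{equation}\label{num}
\mu+w+wc-N-1\ge0\qquad\text{and}\qquad\sum_{0\le i<\mu}\binom ji>N .
\end{equation}
For $w=1$ these inequalities say that $\mu\ge q$ and $2^j>N$. For $w=2$ they follow from $\mu\ge3$, from $2q\le N+4$, and from $1+j+\binom j2>4j+3$, which holds since $j\ge8$.

Let $U\subset\PP^N_k$ be a smooth complete intersection of forms $f_1,\dots,f_c$ of degree $w$. It has dimension $q$, and $K_U=\OO(wc-N-1)$. Consider the bundle of lines
\[
\pi:\mathbf P=\PP_{\rm sub}\big(\OO_U\oplus\OO_U(w)^{\oplus c}\big)\to U,
\]
which has dimension $N$. Write $\OO(i,i')=\pi^*\OO(i)\otimes\OO_{\mathbf P}(i')$. The fiber coordinates are sections $y_0$ of $\OO(0,1)$ and $y_1,\dots,y_c$ of $\OO(w,1)$. Given a form $g_0$ of degree $d$ and forms $g_1,\dots,g_c$ of degree $\mu$ on $\PP^N_k$, define
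\[
X_0=\{g_0y_0^p+g_1y_1^p+\dots+g_cy_c^p=0\}\subset\mathbf P,\qquad V=X_0^{\rm sm}\cap\{y_0\ne0\}.
\]

Near a closed point $z\in\mathbf P$ we use the following coordinates. Let $x_1,\dots,x_q$ be affine linear coordinates on a chart of $\PP^N_k$ that are local parameters on $U$ at $\pi(z)$. They are \'etale coordinates on an affine neighborhood $\Spec S\subset U$ of $\pi(z)$. Let $t=(t_1,\dots,t_c)$ be the affine fiber coordinates on a chart $y_i\ne0$ containing $z$. The local equation $\phi$ of $X_0$ then lies in $S[t_1^p,\dots,t_c^p]$. In particular $d\phi=\sum\partial_i\phi\,dx_i$, where $\partial_i=\partial/\partial x_i$.

We write $\mathfrak m_z^{[p]}$ for the ideal generated by the $p$-th powers of the elements of $\mathfrak m_z\subset\OO_{\mathbf P,z}$.

\begin{lemma}\label{fedder}
For general $g_0,\dots,g_c$ and every closed point $z\in X_0$, there is an index $i$ such that $\phi^{p-1}\partial_i\phi\notin\mathfrak m_z^{[p]}$.
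\end{lemma}

\begin{proof}
Call a pair $(z,g)$ bad if $\phi(z)=0$ and $\phi^{p-1}D\phi\in\mathfrak m_z^{[p]}$ for every local derivation $D$. This does not depend on the local equation, because $\phi^p\in\mathfrak m_z^{[p]}$. It is a closed condition: a function lies in $\mathfrak m_z^{[p]}$ exactly when its derivatives of order less than $p$ in each variable all vanish at $z$.

For fixed $z$, the bad tuples $g$ form a closed cone. It suffices to show that this cone has codimension greater than $N$. We do so by finding a linear space of dimension greater than $N$ that meets it only in $0$.

Suppose that $y_i(z)\neq0$. Set all the forms other than $g_i$ equal to zero, and choose $g_i$ so that
\[
\phi=x_q\,h(x_1,\dots,x_j)+h(x_{j+1},\dots,x_{2j}),
\]
where $h$ is a linear combination of squarefree monomials of degree less than $\mu$. By \eqref{num}, these tuples form a space of dimension greater than $N$. Let $h\ne0$. Modulo $x_q$ we have
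\[
\phi^{p-1}\partial_q\phi\equiv h(x_1,\dots,x_j)\,h(x_{j+1},\dots,x_{2j})^{p-1}.
\]
The lexicographically leading monomial of this product has all its exponents less than $p$. Hence $(z,g)$ is not bad.
\end{proof}

Fix such general $g_i$. Then $X_0$ is reduced, since a repeated factor of $\phi$ would force $\phi^{p-1}\in\mathfrak m_z^{[p]}$. In particular $V$ is not empty.

\subsection{The forms}
On $X_0^{\rm sm}$ the conormal bundle is a subbundle of $\pi^*\Omega_U$. The quotient is a subbundle of $\Omega_{X_0^{\rm sm}}$ of rank $q-1$. Its determinant is a line subbundle
\[
\pi^*K_U(X_0)|_{X_0^{\rm sm}}\hookrightarrow\Omega^{q-1}_{X_0^{\rm sm}},\qquad \pi^*K_U(X_0)=\OO(d+wc-N-1,\,p).
\]
In coordinates, write $dx=dx_1\wedge\dots\wedge dx_q$. The local generator $dx/\phi$ is sent to its residue
\[
\eta=(-1)^{i-1}\,\frac{dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_q}{\partial_i\phi}.
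\]
Let $H$ be the space of sections of $\pi^*K_U(X_0)$ on $\mathbf P$ that are divisible by $y_0$. We use the same letter for an element of $H$ and for the $(q-1)$-form it defines.

\begin{lemma}\label{sep}
Let $l\supset k$ be a field, and let $P_1,\dots,P_\nu\in V(l)$ be distinct, with $\nu\le p$. Some element of $H\otimes_k l$ vanishes at $P_2,\dots,P_\nu$ and not at $P_1$.
\end{lemma}

\begin{proof}
The sections of $\OO(w,1)$ embed the open set $\{y_0\neq0\}$. Choose $p-1$ of them, over $l$, that are nonzero at $P_1$ and whose product vanishes at the other points. Multiply this product by $y_0$ and by a form of degree $\mu+w+wc-N-1$ that is nonzero at $\pi(P_1)$. This degree is nonnegative by \eqref{num}.
\end{proof}

\begin{proposition}\label{ext}
Let $O$ be the local ring of a smooth $k$-variety at a point of codimension one, with residue field $l$. Let $\gamma:\Spec O\to X_0$ send the generic point into $V$, and let $\omega\in H$. Then $\gamma^*\omega\in\Omega^{q-1}_O$. If $\gamma$ sends the closed point outside $V$, then the image of $\gamma^*\omega$ in $\Omega_l^{q-1}$ is zero.
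\end{proposition}

\begin{proof}
Let $\xi$ be the image of the closed point. If $\xi\in X_0^{\rm sm}$, both assertions are clear, since $\omega$ is divisible by $y_0$. Suppose that $\xi$ is a singular point, and use coordinates at a closed point $z$ of its closure. As $\omega$ is a regular function times $\eta$, it is enough to prove that
\[
\gamma^*\eta\in\mathcal K:=\ker\big(\Omega_O^{q-1}\to\Omega_l^{q-1}\big).
\]

Choose $i$ as in Lemma \ref{fedder}. Since $\phi^{p-1}\partial_i\phi\in S[t_1^p,\dots,t_c^p]$, we can write
\[
\phi^{p-1}\partial_i\phi=\sum_{I\in\{0,\dots,p-1\}^q}u_I^p\,x^I,\qquad u_I\in S[t].
\]
By the lemma, $u_J(z)\ne0$ for some $J$. Put $u=u_J$ and $h=x^{(p-1,\dots,p-1)-J}\,\partial_i\phi$. Then $u$ is a unit at $\xi$, while $h$ vanishes at $\xi$.

Let $\mathrm C$ be the Cartier operator on closed forms. It commutes with pull-back between smooth varieties, and it satisfies $\mathrm C(f^p\sigma)=f\,\mathrm C(\sigma)$. It sends $(x_1\cdots x_q)^{p-1}dx$ to $dx$. It kills $x^I dx$ whenever some entry of $I$ is not congruent to $-1$ modulo $p$. Hence $h\,dx/\phi=\phi^{-p}h\phi^{p-1}dx$ is closed, and
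\[
\mathrm C(h\,dx/\phi)=u\,dx/\phi .
\]
The operator $\mathrm C$ commutes with residues of closed logarithmic forms, as one checks in a coordinate system containing $\phi$. Therefore $h\eta$ is closed on $X_0^{\rm sm}$, and
\begin{equation}\label{cartier}
\mathrm C(h\eta)=u\eta .
\end{equation}

Let $\varpi$ be a uniformizer of $O$, and let $\nu\ge0$ be minimal with $\varpi^\nu\gamma^*\eta\in\mathcal K$. Suppose that $\nu\ge1$. Since $\varpi$ divides $\gamma^*h$, the closed form $\varpi^{p(\nu-1)}\gamma^*(h\eta)$ lies in $\mathcal K$. By functoriality, $\mathrm C$ sends closed forms in $\mathcal K$ into $\mathcal K$. So \eqref{cartier} gives $\varpi^{\nu-1}\gamma^*(u\eta)\in\mathcal K$. As $\gamma^*u$ is a unit, this contradicts the minimality of $\nu$.
\end{proof}

\subsection{Traces}
Regular differential forms constitute a presheaf with transfers on smooth $k$-varieties; see \cite[Theorem A.4.1]{KSY}, which is based on \cite{CR}. We use this as follows. A finite surjective morphism $T_1\to T$ of smooth varieties has a trace map on regular forms. It is transitive, it is the usual trace for \'etale maps, and it multiplies forms coming from $T$ by the degree. Moreover, for any $\Spec l\to T$ with $l/k$ finitely generated,
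\begin{equation}\label{bc}
\Tr(\sigma)|_l=\sum_i\ell_i\,\Tr_{l_i/l}(\sigma|_{l_i}),
\end{equation}
where $l_i$ and $\ell_i$ are the residue fields and the lengths of the local rings of $T_1\times_T\Spec l$.

Fix $\omega\in H$. For $l/k$ finitely generated, define a homomorphism
\[
\tau_\omega:Z_0(V_l)\to\Omega^{q-1}_l,\qquad \tau_\omega[P]=\Tr_{l'/l}(P^*\omega)\quad\text{for } P\in V(l').
\]
By \eqref{bc}, it commutes with extension of $l$. If $T$ is a smooth variety and $\Gamma$ is a cycle of dimension $\dim T$ on $V\times T$, we write $\tau_\omega(\Gamma)$ for the value of $\tau_\omega$ on the generic fiber of $\Gamma$ over $T$.

\begin{proposition}\label{trace}
The map $\tau_\omega$ factors through $CH_0(V_l)$. The form $\tau_\omega(\Gamma)$ is regular on $T$. For every morphism $f:T'\to T$ of smooth varieties,
\[
\tau_\omega\big((\mathrm{id}\times f)^*\Gamma\big)=f^*\tau_\omega(\Gamma).
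\]
\end{proposition}

\begin{proof}
Let $O$ be the local ring of $T$ at a point of codimension one, with fraction field $L$ and residue field $l$. Let $P\in V(L')$ with $L'/L$ finite, and let $O'$ be the integral closure of $O$ in $L'$. Since $X_0$ is proper, $P$ extends to a morphism $\Spec O'\to X_0$.

By Proposition \ref{ext}, $P^*\omega$ is regular on $O'$. It restricts to zero at the closed points that are sent outside $V$. Comparing \eqref{sp} and \eqref{bc}, we get
\begin{equation}\label{compat}
\tau_\omega[P]\in\Omega^{q-1}_O\qquad\text{and}\qquad\tau_\omega[P]\big|_l=\tau_\omega(\spe[P]).
\end{equation}
Thus $\tau_\omega(\Gamma)$ is regular in codimension one, and hence regular.

Now let $l/k$ be any finitely generated field. Rational equivalence on $V_l$ is generated by the cycles $D_0-D_\infty$, where $D\subset V\times\PP^1_l$ is a curve dominating $\PP^1_l$. By \eqref{compat}, $\tau_\omega(D)$ lies in $H^0(\PP^1_l,\Omega^{q-1})=\Omega_l^{q-1}$. Its values at $0$ and $\infty$ are $\tau_\omega(D_0)$ and $\tau_\omega(D_\infty)$, so these are equal.

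Finally, factor $f$ as its graph followed by the projection $T'\times T\to T$. For the projection, the formula is compatibility with field extensions. Near the generic point of $T'$, the graph is a composite of inclusions of smooth principal divisors. For such an inclusion, pull-back induces specialization on generic fibers, and \eqref{compat} applies.
\end{proof}

\section{The two degrees of a correspondence}\label{s4}

We keep the assumptions and notation of \S\ref{s3}. Let $Y_0\subset\PP^{n+1}_k$ be \textit{any} smooth hypersurface of degree $e$. Lift the $f_i$, the $g_i$ and the equation of $Y_0$ to the ring of Witt vectors $W(k)$, and set
\[
F=p^pg_0+\sum_{i=1}^c g_if_i^p+p^{p+1}G,
\]
where $G$ is a form of degree $d$ over $W(k)$. Since $W(k)$ is uncountable, we can choose $G$ and the lift of $Y_0$ so that the coefficients of $F$ and of that lift are algebraically independent over $\mathbb Q$.

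An algebraic closure of $W(k)[1/p]$ is isomorphic to $\mathbb C$. So we may assume that $X=\{F=0\}$ and that $Y$ is the generic fiber of the lift of $Y_0$. The correspondence $Z$ is defined over a finite extension $K$ of $W(k)[1/p]$. Let $R$ be the ring of integers of $K$. Then $Y'$ has a smooth projective model $\mathcal Y'$ over $R$, with special fiber $Y_0'=Y_0\times\PP^s_k$.

In the total space of $\OO(w)^{\oplus c}$ over $\PP^N_R$, consider the equations
\[
f_i=p\,y_i\quad(1\le i\le c),\qquad g_0+\sum_{i=1}^c g_iy_i^p+pG=0 .
\]
After removing the singular locus of the special fiber, they define a smooth $R$-scheme $\mathcal X$ with generic fiber $X$ and special fiber $V$. Fix a component $V_1$ of $V$. The divisor $V_1\times\PP^r_k$ defines a discrete valuation $v$ of $K(X')$, with residue field $k(V_1\times\PP^r)$.

\begin{proposition}\label{insep}
Assume $\deg b<p$. Then for every extension $v'$ of $v$ to $K(Z)$, the extension $k(v')/k(v)$ is not separable.
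\end{proposition}

\begin{proof}
Suppose that $k(v')/k(v)$ is separable. Put $L=K(Y')$, and let $O\subset L$ be the valuation ring of $v'|_L$. This is a discrete valuation ring dominating $R$. Its residue field $l$ is contained in $k(v')$, so it is finitely generated over $k$.

Let $\Gamma$ be the push-forward of $[Z]$ to $X\times Y'$, and let $\zeta\in Z_0(X_L)$ be its generic fiber over $Y'$. Let $\bar\zeta\in Z_0(V_l)$ be the specialization of $\zeta$ in $\mathcal X_O$. We compute $\tau_\omega(\bar\zeta)$ in two ways.

\subsubsection*{Step 1: $\tau_\omega(\bar\zeta)=0$ for every $\omega\in H$}
Let $\Gamma_0$ be the specialization of $\Gamma$ to $V\times Y_0'$. By properness, the generic point $\Spec L\to Y'$ extends to a section of $\mathcal Y'_O$. Call its reduction $\bar y\in Y_0'(l)$.

Since $\mathcal Y'$ is smooth, this section defines a regular embedding $\mathcal X_O\hookrightarrow\mathcal X_O\times_O\mathcal Y'_O$, which remains regular on both fibers. On the generic fiber it pulls $\Gamma_L$ back to $\zeta$. The closures of the components of $\Gamma$ are flat over $R$, so $\Gamma_L$ specializes to $(\Gamma_0)_l$. Specialization commutes with pull-back by such an embedding \cite[Proposition 20.3]{Fu}. Hence
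\[
\bar\zeta=(\mathrm{id}\times\bar y)^*\Gamma_0\quad\text{in }CH_0(V_l).
\]
Spread $\bar y$ out to a morphism from a smooth variety with function field $l$. Proposition \ref{trace} gives $\tau_\omega(\bar\zeta)=\bar y^*\tau_\omega(\Gamma_0)$, with
\[
\tau_\omega(\Gamma_0)\in H^0(Y_0',\Omega^{q-1})=H^0(Y_0,\Omega^{q-1}).
\]
In any characteristic, a smooth hypersurface of dimension $n$ has no nonzero regular $i$-forms for $i\ne0,n$ \cite[Th\'eor\`eme 1.5]{De}. Since $q-1\neq0,n$, the space above is zero.

\subsubsection*{Step 2: $\tau_\omega(\bar\zeta)\ne0$ for some $\omega\in H$}
Apply \eqref{sp} to the extension $K(Z)/L$, which has degree $\deg b<p$. All its residue extensions over $l$ have degree less than $p$, so they are separable. Over a separable closure $l^s$ we can therefore write $\bar\zeta=\sum m_i[P_i]$. Here the points $P_i\in V(l^s)$ are distinct, $m_i\ge1$, and $\sum m_i<p$. Thus
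\[
\tau_\omega(\bar\zeta)=\sum_i m_i\,P_i^*\omega\quad\text{in }\Omega^{q-1}_{l^s}.
\]
One of the points, say $P_1$, comes from $v'$. It is given by the inclusions
\[
k(V_1)\subset k(v)\subset k(v')\subset l^s,
\]
all of which are separable. Hence $P_1^*\eta\ne0$.

Extend the map $\omega\mapsto\sum m_iP_i^*\omega$ linearly to $H\otimes_k l^s$. On the section provided by Lemma \ref{sep}, its value is a nonzero multiple of $m_1P_1^*\eta$. This is not zero, since $0<m_1<p$. So the map is nonzero on $H$, contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\deg b<p\le\delta(m,d)$. If $\lambda(m)>m$, then $p\le d-\lambda(m)<d-m$, and Lemma \ref{CB} gives $\deg b>p$, which is absurd. So $\lambda(m)\le m$, and Proposition \ref{insep} applies. Every degree $[k(v'):k(v)]$ is then divisible by $p$. By \eqref{sp}, so is $\deg a$.
\end{proof}

\section{The stable correspondence degree of two hypersurfaces}\label{s5}

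When $e$ is exponentially larger than $d$, a degree close to $e$ may be divisible by every prime up to $d$, and Theorem \ref{C} does not suffice. For that case we use the next statement, which is proved at the end of the section.

\begin{proposition}\label{unbal}
Let $p\le\delta(m,d)$ be a prime, and assume $e\ge3(n+2)p^3$. Then
\[
\stabcorr(X,Y)\ge(p-1)(e-n-2).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By symmetry we may assume $d\le e$. Both hypotheses imply $d\ge M\log2$. All error terms below are uniform as $M\to\infty$. Let $Z$ compute $\stabcorr(X,Y)$, so that $\deg a\cdot\deg b\le de$.

Let $\vartheta(x)=\sum_{p\le x}\log p$. If $\deg b<\delta(m,d)$, Theorem \ref{C} gives
\[
\vartheta(\delta(m,d))-\vartheta(\deg b)\le\log\deg a\le\log(de).
\]
By the prime number theorem, $\sup_{0\le x\le d}|\vartheta(x)-x|=o(d)$. Arguing symmetrically for $a$, we obtain in all cases
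\begin{equation}\label{both}
\begin{aligned}
\deg b&\ge\delta(m,d)-\log(de)-o(d),\\
\deg a&\ge\delta(n,e)-\log(de)-o(e).
\end{aligned}
\end{equation}

Under the hypothesis of Theorem \ref{B} we have $\log(de)=o(d)$. Moreover $\delta(m,d)\ge d/2-12$ for every $m$, and likewise for $\delta(n,e)$. Multiplying the inequalities \eqref{both} proves Theorem \ref{B}.

Under the hypothesis of Theorem \ref{A} we have $\delta(m,d)=d-o(d)$, $\delta(n,e)=e-o(e)$ and $\log(n+2)=o(d)$. There are two cases.

\subsubsection*{Case 1} Suppose $e<3(n+2)d^3$. Then $\log(de)=o(d)$, and \eqref{both} gives $\deg a\cdot\deg b\ge(1-o(1))de$.

\subsubsection*{Case 2} Suppose $e\ge3(n+2)d^3$. Then $n+2=o(e)$. The largest prime $p\le\delta(m,d)$ is $d-o(d)$, so Proposition \ref{unbal} gives the same bound.
\end{proof}

To prove Proposition \ref{unbal} we choose $Y_0$ with some care.

\begin{lemma}\label{transv}
If $e\ge3(n+2)p^3$, there is a smooth hypersurface $Y_0\subset\PP^{n+1}_k$ of degree $e$ with the following property. Every integral curve $D\subset\PP^{n+1}$ of degree less than $p$, over any algebraically closed extension of $k$, meets $Y_0$ properly, and $D\cdot Y_0$ has at least $e-2(n+2)p^2$ points of multiplicity one.
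\end{lemma}

\begin{proof}
For fixed $Y_0$ the offending curves form a constructible set, so it is enough to consider curves over $k$. Fix a degree $h<p$. Two distinct integral curves of degree $h$ share at most $h^2$ points. Such a curve is therefore determined by any $h^2+1$ of its points, and these curves depend on at most $(n+1)(h^2+1)$ parameters.

Let $D$ be one of them. A general hyperplane section of $D$ imposes at least $\min(h,i+1)$ conditions on forms of degree $i$. Hence the restrictions to $D$ of the forms of degree $e$ make up a space of dimension at least
\[
\sum_{i=0}^e\min(h,i+1)\ge he-h^2+1 .
\]
A nonzero restriction is determined up to a scalar by its divisor on the normalization of $D$. So the restrictions that are zero, or that have at most $\sigma$ distinct zeros, form a set of dimension at most $\sigma+1$. The corresponding forms have codimension at least $he-h^2-\sigma$.

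Take $\sigma=he-(n+2)(h^2+1)$. This codimension then exceeds the number of parameters of $D$. Thus a general $Y_0$ meets every $D$ properly, in at least $he-(n+2)p^2$ distinct points. Since $\deg(D\cdot Y_0)=he$, at most $(n+2)p^2$ of the intersection points are multiple.
\end{proof}

We also use a result of Huang, Kadets and Martin \cite[\S4]{HKM}, which extends a lemma of Lopez and Pirola \cite{LP} on points in the plane. Let $\Sigma$ be a subset of a complex projective space satisfying $\mathrm{CB}(\rho)$, and let $\kappa\ge1$ be an integer such that
\begin{equation}\label{hkm}
\rho\ge2\kappa-1,\qquad\#\Sigma\le(\kappa+1)\rho-(\kappa^2-\kappa-1).
\end{equation}
Then all but at most $\kappa^3$ points of $\Sigma$ lie on a reduced, possibly empty, curve of degree at most $\kappa$.

\begin{proof}[Proof of Proposition \ref{unbal}]
Put $\rho=e-n-2$, and suppose that $\deg a\cdot\deg b<(p-1)\rho$. Lemma \ref{CB} gives $\deg a\ge\rho+2$, so $\deg b<p$. As in the proof of Theorem \ref{C}, this forces $\lambda(m)\le m$. We carry out the construction of \S\ref{s4} with $Y_0$ as in Lemma \ref{transv}. We extend $v$ to an algebraic closure of $K(X')$, a field isomorphic to $\mathbb C$, and denote reduction by a bar.

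The geometric generic fiber of $a$ pushes forward to a cycle $\nu\Sigma$ on $Y$, where $\Sigma$ is reduced and $\nu\ge1$. By Proposition \ref{insep}, every $k(v')/k(v)$ has inseparable degree divisible by $p$. So by \eqref{sp}, every multiplicity of $\nu\overline\Sigma$ is divisible by $p$.

By Lemma \ref{CB}, $\Sigma$ satisfies $\mathrm{CB}(\rho)$. Hence $\nu(\rho+2)\le\deg a<(p-1)\rho$, and $\nu<p$. It follows that
\begin{equation}\label{div}
\text{every multiplicity of $\overline\Sigma$ is divisible by $p$.}
\end{equation}

Let $\kappa\ge1$ be minimal with $\#\Sigma\le(\kappa+1)\rho-p^2$. Since $\#\Sigma<(p-1)\rho$ and $\rho\ge p^3$, we have $\kappa\le p-1$, and \eqref{hkm} holds. We also have $\#\Sigma>\kappa\rho-p^2$, by minimality if $\kappa>1$ and because $\#\Sigma\ge\rho+2$ if $\kappa=1$.

We can therefore write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ lies on a curve $D$ of degree at most $\kappa$, and
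\[
\#\Sigma_2\le\kappa^3<p^3,\qquad\#\Sigma_1>\kappa\rho-p^2-\kappa^3\ge\kappa\rho-p^3\ge0 .
\]
Write the reduction of $D$ as a cycle $\overline D=\sum m_iD_i$, with the $D_i$ distinct and integral. Then $1\le m_i<p$ and $\deg D_i<p$. Each $D_i$ meets $Y_0$ properly. Hence $D$ meets $Y$ properly, and $D\cdot Y$ reduces to $\overline D\cdot Y_0$.

We have $D\cdot Y=\Sigma_1+E$, where $E$ is effective of degree at most $\kappa e-\kappa\rho+p^3\le p(n+2)+p^3$. Thus
\[
\overline\Sigma=\sum_i m_i\,(D_i\cdot Y_0)-\overline E+\overline\Sigma_2 .
\]
By Lemma \ref{transv}, $D_1\cdot Y_0$ has at least $e-2(n+2)p^2$ simple points. At most $p^2$ of them lie on another $D_i$, and at most $p(n+2)+2p^3$ lie in the support of $\overline E+\overline\Sigma_2$. Since
\[
e\ge3(n+2)p^3>2(n+2)p^2+p^2+p(n+2)+2p^3,
\]
at least one point remains. Its multiplicity in $\overline\Sigma$ is $m_1$, which contradicts \eqref{div}.
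\end{proof}

\end{document}
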